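# A short proof of the Holland–Luzzatto stable manifold theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holland and Luzzatto proved that an orbit of a surface map, possibly with singularities, has a $C^{1+\mathrm{Lip}}$ local stable manifold when its hyperbolicity is merely summable. We give a proof in three short steps, under weaker hypotheses. Their main derivative estimate is replaced by a recursion for one matrix entry, and their convergence argument by compactness. The last clause of their theorem, on uniqueness, is false as stated. We give counterexamples and prove corrected versions.

## 1. Results

### Setting

Let $M$ be a Riemannian surface, $\varphi:M\to M$ a map, $z\in M$, and $\varepsilon_0\ge\varepsilon_1\ge\dots>0$. Put
$$N_k=\{x: d(\varphi^jx,\varphi^jz)\le\varepsilon_j\text{ for }0\le j<k\},\qquad N_\infty=\bigcap_kN_k .$$
We assume throughout that, for each $k\ge1$, the map $\varphi^k$ is a $C^2$ local diffeomorphism near every point of $N_k$. By induction, each $N_k$ is a closed neighbourhood of $z$. Second derivatives are covariant, and $\ell$ denotes the length of a path.

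Write $A_k=D\varphi^k_x$ and $B_k=D\varphi_{\varphi^kx}$, so that $A_{k+1}=B_kA_k$. Following [HL06], consider these functions of $x$:
$$F_k=\|A_k\|,\qquad E_k=\|A_k^{-1}\|^{-1},\qquad H_k=E_k/F_k,\qquad F_{j,k}=\|B_{k-1}\cdots B_{j+1}\|,$$
$$P_k=\|B_k\|,\qquad Q_k=\|B_k^{-1}\|,\qquad \tilde P_k=\|D^2\varphi_{\varphi^kx}\|,\qquad R_k=\big\|D(\log|\det D\varphi|)_{\varphi^kx}\big\|.$$
Let $\overline F_k,\gamma_k^*,\gamma_k,p_k,q_k,\tilde p_k$ be the suprema over $N_k$ of $F_k,E_k,H_k,P_k,Q_k,\tilde P_k$, respectively. Let $\underline F_k=\inf_{N_k}F_k$. Finally, put
$$\delta_k=\sup_{N_k}\ H_k\Big(\frac1{F_k}\sum_{j=0}^{k-1}\tilde P_jF_{j,k}F_j^2+\sum_{j=0}^{k-1}R_jF_j\Big),$$
$$T_k=\sum_{i\ge k}p_iq_i\gamma_{i+1},\qquad \tilde\gamma_k=\gamma_k^*+2\overline F_kT_k\quad(k\ge1),\qquad \tilde\gamma_0=1 .$$

### The theorem of Holland and Luzzatto

The Main Theorem of [HL06] assumes that each $\varphi^k|N_k$ is also injective, and that
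$$\sum_{k\ge1}\big(p_kq_k\gamma_{k+1}+\tilde p_kq_k^5p_k^3\gamma^*_{k+1}+p_k^5q_k^5\delta_k+p_k^2q_k^2\delta_{k+1}\big)<\infty,\tag{$*$}$$
$$\tilde\gamma_j+4\overline F_j\,p_kq_k\gamma_{k+1}<\Gamma\varepsilon_j\qquad(k\ge k_0,\ j\le k),\tag{$**$}$$
for a constant $\Gamma$ and a certain index $k_0$. It makes three assertions.

* **(a)** There is an embedded $C^{1+\mathrm{Lip}}$ curve through $z$, of positive length, on which $d(\varphi^kx,\varphi^ky)\le C\tilde\gamma_k\,d(x,y)$ for all $k\ge k_0$.
* **(b)** If $\tilde\gamma_k\to0$, the curve lies in the local stable set of $z$.
* **(c)** If $F_k\to\infty$ uniformly, the curve equals $N_\infty$.

The local stable set $W^s_\eta(z)$ consists of the points $x$ for which $d(\varphi^kx,\varphi^kz)$ is always at most $\eta$ and tends to $0$.

### What we prove

We assume only
$$\sum_{k\ge1}\big(p_kq_k\gamma_{k+1}+\tilde p_kq_k^2\gamma_{k+1}^*+p_k^2q_k^2\delta_k\big)<\infty,\tag{H1}$$
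$$\tilde\gamma_j\le\Gamma\varepsilon_j\quad\text{for some }\Gamma\text{ and all }j\ge0.\tag{H2}$$
Since $p_kq_k\ge1$, condition $(*)$ implies (H1). Clearly $(**)$ implies (H2).

**Theorem 1.** *Assume (H1) and (H2). For every sufficiently small $r>0$ there is an embedded $C^{1+\mathrm{Lip}}$ arc $\mathcal E\subset N_\infty$, of length $r$ on each side of $z$, such that*
$$d(\varphi^kx,\varphi^ky)\le2\tilde\gamma_k\,d(x,y)\qquad(x,y\in\mathcal E,\ k\ge0).$$
*If $\tilde\gamma_k\to0$, then $\mathcal E\subset W^s_\eta(z)$ with $\eta=r\sup_k\tilde\gamma_k$.*

This gives (a) and (b). In [HL06] one letter denotes both $\eta$ and the lower bound on the length. The two must be allowed to differ by a constant factor: if the first step along the orbit is a dilation by $3$ and all later steps are $\mathrm{diag}(\frac12,2)$, then $W^s_\eta(z)$ has length $2\eta/3$.

**Assertion (c) is false**, even near $z$ and even in the plane (Section 3). The iterates of a transversal may become long while their endpoints stay close. The assertion becomes true, with no further hypothesis, if separation is measured along paths. Let $\widehat N_k\subset N_k$ be the set of endpoints of paths $\sigma$ from $z$ with
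$$\ell(\sigma)\le r\qquad\text{and}\qquad\ell(\varphi^j\sigma)\le\varepsilon_j\quad(0\le j<k).$$

**Theorem 2.** *Assume (H1), (H2) and $\varepsilon_k/\underline F_k\to0$. (The last condition holds if $F_k\to\infty$ uniformly.)*

*(i) We have $\mathcal E=\bigcap_k\widehat N_k$. Consequently, every curve as in (a) coincides with $\mathcal E$ near $z$.*

*(ii) Suppose also that $M=\mathbb R^2$ and that, for all large $k$,*
$$16(1+p_{k-1})\,\varepsilon_{k-1}\|D^2\varphi^k\|\le F_k^2\quad\text{on }N_k.\tag{H3}$$
*Then $\mathcal E$ and $N_\infty$ coincide in a neighbourhood of $z$.*

The application in [HL06] is to a hyperbolic fixed point, with $\varepsilon_j$ equal to a small constant. There the standard bound $\|D^2\varphi^k\|=O(F_k^2)$ gives (H3).

### Previous work, and what is new

Approximating stable manifolds by integral curves of most contracted directions goes back to Benedicks and Carleson [BC]. The method was developed in [MV, WY] and applied to fixed points in [HL05]. More recently, Luzzatto, Veconi and War [LVW] estimated the convergence and spatial variation of these directions under exponential hypotheses. Climenhaga and Pesin [ClP] and Crovisier and Pujals [CrP] prove stable manifold theorems along a single orbit under other hypotheses. I know of no proof under the summability conditions above other than the original one.

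We use the same approximating curves as [HL06]. Our Step 1 is their Lemma 3, proved by the singular-vector estimate familiar from proofs of Oseledets' theorem [Ra, Ru]. The product-rule bound (5) is their Lemma 2. There are two simplifications.

1. **The derivative bound.** The core of [HL06] is Lemma 4, with its two sublemmas and two claims. It differentiates explicit formulas for the singular directions in source and target, then the angle between the images of successive directions, and then $E_k$, $F_k$ and $H_k$. We instead follow one entry of $A_k^{-1}A_k'$, which satisfies the additive recursion (7). This is also why (H1) suffices in place of $(*)$.

2. **The limit curve.** Lemmas 5–9 of [HL06] compare successive curves, obtain a uniform length by induction on tubular neighbourhoods, and then study the limit. We observe that each curve is kept inside its domain by its own contraction. One application of the Arzelà–Ascoli theorem then finishes the proof.

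No result from these papers is used without proof.

## 2. Proof of Theorem 1

### Step 1. The most contracted directions

For $x\in N_k$, choose an orthonormal basis $e_k,f_k$ of $T_xM$ whose images under $A_k$ are orthogonal, of lengths $E_k$ and $F_k$. For every vector $v$,
$$F_k|\langle v,f_k\rangle|\le|A_kv|\le E_k|v|+F_k|\langle v,f_k\rangle|.\tag{1}$$
On $N_{k+1}$, the identity $A_k=B_k^{-1}A_{k+1}$ gives
$$E_k\le|A_ke_{k+1}|\le Q_kE_{k+1},\qquad F_k\le Q_kF_{k+1}.\tag{2}$$
Up to signs, $(e_{k+1},f_{k+1})$ is $(e_k,f_k)$ rotated through some angle $\theta_k$. By (1) and (2),
$$|\sin\theta_k|=|\langle e_k,f_{k+1}\rangle|\le\frac{|A_{k+1}e_k|}{F_{k+1}}\le\frac{P_kE_k}{F_{k+1}}\le p_kq_k\min(H_k,H_{k+1}).\tag{3}$$
Since $|\sin|$ is subadditive, summing (3) and then using (1) gives
$$|\langle e_k,f_j\rangle|\le T_j,\qquad |A_je_k|\le\tilde\gamma_j\qquad\text{on }N_k,\quad1\le j\le k.\tag{4}$$

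Fix $n\ge2$ with $T_{n-1}\le\frac14$, and a closed coordinate disc $U\subset N_n$ centred at $z$. For $k\ge n$ we have $H_k\le\gamma_k\le\frac14$ on $N_k$. So $e_k$ is an eigenvector of $A_k^*A_k$ for a simple eigenvalue, and it spans a $C^1$ line field. Orient $e_n$ continuously on $U$. By (4), we can orient every later $e_k$ by requiring $\langle e_k,e_n\rangle>0$. Then, for $k\ge n$, $e_k$ is a $C^1$ unit vector field on $U\cap N_k$.

### Step 2. Their derivatives are uniformly bounded

Let a prime denote the derivative along an arbitrary unit-speed curve $x(t)$. Using parallel orthonormal frames along the curves $\varphi^j(x(t))$, regard $A_k$ and $B_k$ as matrices. Put
$$X_k=A_k^{-1}A_k'=\begin{pmatrix}a_k&b_k\\c_k&d_k\end{pmatrix}\quad\text{in the basis }(e_k,f_k).$$

The chain rule gives $\|B_j'\|\le\tilde P_jF_j$. So the product rule gives
$$\|A_k'\|\le\sum_{j<k}\tilde P_jF_{j,k}F_j^2,\qquad|\operatorname{tr}X_k|=\big|(\log|\det A_k|)'\big|\le\sum_{j<k}R_jF_j .$$
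By the definition of $\delta_k$, therefore,
$$\|A_k'\|/F_k+|\operatorname{tr}X_k|\le\delta_k/H_k.\tag{5}$$
Now $|b_k|\le\|X_k\|\le\|A_k'\|/E_k$, and (1) with $v=X_kf_k$ gives $|d_k|\le\|A_k'\|/F_k$. Hence
$$|b_k|\le\delta_k/H_k^2,\qquad|d_k-a_k|=|2d_k-\operatorname{tr}X_k|\le2\delta_k/H_k.\tag{6}$$

It remains to control $c_k=\langle X_ke_k,f_k\rangle$. To pass from $c_k$ to $c_{k+1}$ at a point of $N_{k+1}$, we first rotate the basis. By (3) and (6),
$$|\langle X_ke_{k+1},f_{k+1}\rangle|=\big|c_k\cos^2\theta_k+(d_k-a_k)\sin\theta_k\cos\theta_k-b_k\sin^2\theta_k\big|\le|c_k|+3p_k^2q_k^2\delta_k .$$
Next we change the matrix. Differentiating $A_{k+1}=B_kA_k$ gives $A_{k+1}(X_{k+1}-X_k)=B_k'A_k$. So by (1) and (2),
$$|\langle(X_{k+1}-X_k)e_{k+1},f_{k+1}\rangle|\le\frac{|B_k'A_ke_{k+1}|}{F_{k+1}}\le\frac{\tilde P_kF_k\cdot Q_kE_{k+1}}{F_{k+1}}\le\tilde p_kq_k^2\gamma^*_{k+1}.$$
Adding the two estimates,
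$$|c_{k+1}|\le|c_k|+3p_k^2q_k^2\delta_k+\tilde p_kq_k^2\gamma^*_{k+1}.\tag{7}$$
The initial term $|c_1|\le Q_0\tilde P_0$ is bounded on the compact set $U$. By (H1), $c_k$ is bounded on $U\cap N_k$, uniformly in $k$.

Finally, for $k\ge n$ write $e_k'=\omega f_k$ and $f_k'=-\omega e_k$. As in first-order perturbation theory, we differentiate $\langle A_ke_k,A_kf_k\rangle=0$ and get
$$F_k^2(c_k+\omega)+E_k^2(b_k-\omega)=0.$$
Thus, by (6),
$$|e_k'|=|\omega|=\frac{|c_k+H_k^2b_k|}{1-H_k^2}\le2(|c_k|+\delta_k).$$
So there is a constant $L$ such that
$$\|De_k\|\le L\quad\text{on }U\cap N_k,\text{ for all }k\ge n.\tag{8}$$
After enlarging $L$, the same bound holds in the coordinates of $U$.

### Step 3. Integrate and pass to a limit

Take $r\le1/(2\Gamma)$ so small that the closed ball $\overline B(z,r)$ lies in the interior of $U$. For $k\ge n$, let $\zeta_k$ be the maximal integral curve of $e_k$ in the interior of $U\cap N_k$ with $\zeta_k(0)=z$. By (4), wherever it is defined,
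$$d(\varphi^j\zeta_k(s),\varphi^j\zeta_k(t))\le\tilde\gamma_j|s-t|\qquad(0\le j\le k).\tag{9}$$
By (H2), for $|t|\le r$ the curve therefore stays in the set
$$\{x\in\overline B(z,r):\ d(\varphi^jx,\varphi^jz)\le\varepsilon_j/2\text{ for }0\le j<k\}.\tag{10}$$
This is a compact subset of the interior of $U\cap N_k$. Hence $\zeta_k$ is defined on all of $[-r,r]$.

By (8), the curves $\zeta_k$ have uniformly bounded second derivatives. By the Arzelà–Ascoli theorem, a subsequence converges in $C^1$ to a unit-speed curve $\zeta:[-r,r]\to U$ with Lipschitz derivative. Put $\mathcal E=\zeta([-r,r])$. Each $N_j$ is closed, so $\mathcal E\subset N_\infty$, and (9) holds for $\zeta$ and every $j\ge0$.

The bound on the Lipschitz constant of $\dot\zeta$ does not depend on $r$. So for small $r$ we have $d(\zeta(s),\zeta(t))\ge|s-t|/2$. Thus $\mathcal E$ is embedded, and (9) gives the contraction estimate. Taking $s=0$ in (9) gives the assertion about $W^s_\eta(z)$. ∎

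## 3. Counterexamples to assertion (c)

In both examples, all hypotheses of [HL06] hold, $\tilde\gamma_k\to0$ and $\underline F_k\to\infty$. Yet $N_\infty$ is a neighbourhood of $z$. The left side of $(**)$ is at most $3\tilde\gamma_j$ for $j\ge1$, so for constant $\varepsilon_j$ it suffices to check $(*)$ and the boundedness of $\tilde\gamma_j$.

**On the torus.** Let $\varphi=\begin{pmatrix}2&1\\1&1\end{pmatrix}$ on $\mathbb R^2/\mathbb Z^2$, with eigenvalues $\lambda>1>\lambda^{-1}$, and let $\varepsilon_j=1$. Then
$$F_k=\lambda^k,\qquad E_k=\lambda^{-k},\qquad p_k=q_k=\lambda,\qquad\tilde p_k=\delta_k=0,\qquad\tilde\gamma_k=O(\lambda^{-k}).$$
So $(*)$ and $(**)$ hold. But every $N_k$ is the whole torus.

**In the plane.** Let $\Delta$ be the open disc of radius $2$ about $z=0$ in $\mathbb C=\mathbb R^2$. On $\Delta$, put $\Phi_0=\mathrm{id}$ and
$$\Phi_k=3k+\tfrac1{20}\exp\circ L_k,\qquad L_k(x,y)=(x+2^{-k}y)+i\,2^kx\qquad(k\ge1).$$
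If two points have the same image under $\Phi_k$, their difference is $2\pi m(2^{-k},-1)$ for an integer $m$, and so $m=0$. Thus $\Phi_k$ is an embedding. Since $|\operatorname{Re}L_k|\le\sqrt5<\log10$, its image lies in $B(3k,\frac12)$.

The sets $\Phi_k(\Delta)$, $k\ge0$, are therefore disjoint. Define $\varphi=\Phi_{k+1}\circ\Phi_k^{-1}$ on $\Phi_k(\Delta)$, and let $\varphi$ be the identity elsewhere. With $\varepsilon_j=1$, every $N_k$ is the closed unit disc.

On the strip $|\operatorname{Re}w|\le\sqrt5$, the exponential and its local inverses have bounded first and second derivatives. Also
$$|\det L_k|=1,\qquad\|L_k\|\asymp2^k,\qquad L_kL_j^{-1}=\begin{pmatrix}2^{j-k}&2^{-j}-2^{-k}\\0&2^{k-j}\end{pmatrix}.$$
It follows that $P_k,Q_k,\tilde P_k,R_k$ are uniformly bounded, and that $F_k\asymp2^k$, $E_k\asymp2^{-k}$ and $F_{j,k}=O(2^{k-j})$. Hence $\gamma_k=O(4^{-k})$, while $\gamma_k^*$, $\delta_k$ and $\tilde\gamma_k$ are $O(2^{-k})$. So $(*)$ and $(**)$ hold.

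The argument for (c) in [HL06, Lemma 10] fails because it uses a lower bound for the length of an iterated transversal as a lower bound for the distance between its endpoints.

## 4. Proof of Theorem 2

### Part (i)

By (9) and (H2), each subarc of $\mathcal E$ starting at $z$ is admissible in the definition of every $\widehat N_k$. For the reverse inclusion we work in the coordinates of $U$. We write $K$ for constants independent of $k$.

We first show that, for $k\ge n$,
$$|e_k(x)-e_k(y)|\le K|x-y|\qquad\text{if }x\in U\cap N_k\text{ and }y\in\zeta_k([-r,r]).\tag{11}$$
The segment $I=[x,y]$ may leave $N_k$, so let $m\in[n,k]$ be the largest index with $I\subset N_m$. By (8), $|e_m(x)-e_m(y)|\le L|x-y|$. This settles the case $m=k$.

If $m<k$, some point of $\varphi^mI$ is more than $\varepsilon_m$ from $\varphi^mz$. By (10), $\varphi^my$ is within $\varepsilon_m/2$ of $\varphi^mz$. Together with (H2), this gives
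$$\overline F_m\,\ell(I)\ge\varepsilon_m/2\ge\overline F_mT_m/\Gamma,$$
so $T_m\le K|x-y|$. By (4) and our choice of orientations, $|e_k-e_m|\le KT_m$ at both $x$ and $y$. This proves (11).

Now let $x\in\widehat N_{k+1}$, and parametrize a corresponding path $\sigma$ by arclength. It lies in $U\cap N_k$. Write $\dot\sigma=\alpha e_k+\beta f_k$ almost everywhere. By (1),
$$\int|\beta|\le\ell(\varphi^k\sigma)/\underline F_k\le\varepsilon_k/\underline F_k .$$
Put $\tau(t)=\int_0^t\alpha\in[-r,r]$ and $u=\sigma-\zeta_k\circ\tau$. Then $u(0)=0$, and by (11),
$$|\dot u|=\big|\alpha\,\big(e_k(\sigma)-e_k(\zeta_k\circ\tau)\big)+\beta f_k(\sigma)\big|\le K|u|+K|\beta|.$$
By Gronwall's inequality, $x$ is within $K\varepsilon_k/\underline F_k$ of $\zeta_k([-r,r])$. If $x$ lies in every $\widehat N_k$, letting $k\to\infty$ along the subsequence of Step 3 gives $x\in\mathcal E$.

Finally, let $\sigma$ be a subarc, starting at $z$, of any curve as in (a). Then $\ell(\varphi^j\sigma)\le C\Gamma\varepsilon_j\ell(\sigma)$ for $j\ge k_0$. If $\sigma$ is short enough, it follows that $\ell(\varphi^j\sigma)\le\varepsilon_j$ for these $j$, and the same holds for the finitely many $j<k_0$. So $\sigma\subset\mathcal E$. ∎

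### Part (ii)

Let $v=f_n(z)$, and let $V\subset U$ be a disc about $z$ on which $|\sin\angle(v,f_n)|\le\frac14$. By (4), $|\sin\angle(v,f_k)|\le\frac12$ on $V\cap N_k$ for all $k\ge n$. So $v$ is transverse to $\mathcal E$ at $z$, and by (1),
$$|A_kv|\ge F_k/2\quad\text{on }V\cap N_k.\tag{12}$$

Fix $k_1\ge n$ such that (H3) holds for $k>k_1$. Suppose that $x\in N_\infty\setminus\mathcal E$ is sufficiently close to $z$. By transversality, a short segment $I\subset V$ parallel to $v$ joins $x$ to $\mathcal E$, and
$$I\subset N_{k+1},\qquad\ell(\varphi^kI)\le4\varepsilon_k\tag{13}$$
holds for $k=k_1$. We prove (13) for all larger $k$ by induction.

Assume (13) for $k-1$. Then the arc $J=\varphi^kI$ has length at most $4p_{k-1}\varepsilon_{k-1}$. By (12) and (H3), its curvature is at most
$$\sup_I\frac{\|D^2\varphi^k\|}{|A_kv|^2}\le\frac1{4(1+p_{k-1})\varepsilon_{k-1}}\le\frac1{4\varepsilon_k}.$$
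So its tangent turns through at most one radian. Since $\cos1>\frac12$, its length is at most twice its chord. Both endpoints of $I$ lie in $N_\infty$, so both endpoints of $J$ lie in $\overline B(\varphi^kz,\varepsilon_k)$. Hence $\ell(J)\le4\varepsilon_k$ and $J\subset\overline B(\varphi^kz,3\varepsilon_k)$.

If $J$ left $\overline B(\varphi^kz,\varepsilon_k)$, its farthest point from $\varphi^kz$ would be an interior point of $J$. The curvature there would be at least $1/(3\varepsilon_k)$, which is impossible. So $I\subset N_{k+1}$, and (13) follows.

By (12) and (13), $\ell(I)\le8\varepsilon_k/\underline F_k\to0$. This contradicts $x\notin\mathcal E$. Since $\mathcal E\subset N_\infty$, the two sets coincide near $z$. ∎
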